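# Sharp Cheng and Bishop–Gromov comparison on Sasakian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a nonnegatively curved Sasakian manifold of horizontal dimension $n$. Baudoin, Grong, Kuwada, Neel and Thalmaier bounded the first Dirichlet eigenvalue of a sub-Riemannian ball by that of a Euclidean ball of dimension $n+3$. Under the same hypotheses we replace $n+3$ by the Hausdorff dimension $n+2$, and we prove the Bishop–Gromov inequality with this optimal exponent. We also obtain the optimal eigenvalue bound, given by the Heisenberg ball. This needs no further hypothesis in dimension three, and holds in every dimension if the transverse bisectional curvature is nonnegative. It follows from a pathwise comparison of radial processes, which also gives the sharp on-diagonal lower bound for the heat kernel.

## 1. Results

Let $(M,\eta,J)$ be a connected complete Sasakian manifold of dimension $n+1$. Let $H=\ker\eta$, and let $Z$ be the Reeb field, with flow $\varphi_s$. We normalize by $|Z|=1$ and $d\eta(X,Y)=\langle JX,Y\rangle$. Write $\mu$ for the volume, $\nabla$ for the horizontal gradient and $\Delta$ for the sub-Laplacian. Brownian motion is the diffusion generated by $\Delta$.

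Fix $o\in M$. Let $r$ be the sub-Riemannian distance from $o$, and let $B_R=\{r<R\}$. Denote the first Dirichlet eigenvalue of $B_R$ by $\lambda_1(B_R)$ and its Dirichlet heat kernel by $p^R_t$. Let $\Lambda(k,R)$ be the first Dirichlet eigenvalue of a ball of radius $R$ in $\mathbb R^k$.

Bars denote the corresponding objects on the Heisenberg group $\mathbb H=\mathbb C^{n/2}\times\mathbb R$, based at $0$, where
$$(w,z)(w',z')=\big(w+w',\,z+z'-\tfrac12\langle Jw,w'\rangle\big),\qquad \bar\eta=dz+\tfrac12\langle Jw,dw\rangle .$$

Let $\mathrm{Rm}$ be the Tanaka–Webster curvature. For a unit vector $v\in H$ put
$$K(v)=\langle \mathrm{Rm}(Jv,v)v,Jv\rangle,\qquad \mathrm{Ric}^\perp(v)=\mathrm{Ric}(v,v)-K(v).$$
Let $N(v)$ be the component of $\mathrm{Rm}(Jv,v)v$ orthogonal to $v$ and $Jv$. We use two conditions:

- **(C1)** $K\ge0$ and $\mathrm{Ric}^\perp\ge0$.
- **(C2)** (C1) holds, and $|N|^2\le K\cdot\mathrm{Ric}^\perp$.

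Condition (C1) is the hypothesis of [BGKNT, Theorem 1.1]. In dimension three $N=0$, so the two conditions coincide.

In every dimension, nonnegative horizontal sectional curvature implies (C2), by Cauchy–Schwarz. So does nonnegative transverse bisectional curvature. Indeed, the $J$-invariant form $S(X,Y)=\langle\mathrm{Rm}(v,Jv)JX,Y\rangle$ is then nonnegative, with $S(v,v)=K(v)$ and $\frac12\operatorname{tr}S=\mathrm{Ric}(v,v)$. For a unit horizontal $e\perp v,Jv$ this gives
$$\langle N,e\rangle^2=S(Je,v)^2\le K\,S(e,e)\le K\,\mathrm{Ric}^\perp .$$

### Previous results

Under (C1), the sharp pointwise bound $\Delta r\le (n+2)/r$ is known [AL2, LL, BGKT]. From it, [BGKNT] deduce a comparison of the radial process with a Bessel process of dimension $n+3$, and the estimate
$$\lambda_1(B_R)\le\Lambda(n+3,R).\tag{1.1}$$
They remark that there is no reason to expect such a bound to be sharp, and that their method gives no pointwise heat kernel lower bound. To my knowledge (1.1) is the best previous estimate. The monograph [BDW] presents the same comparison. The recent Cheng theorem of [DDMT] assumes a curvature-dimension condition that fails on these spaces.

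The known volume results under (C1) are the Bishop inequality $\mu(B_R)\le\bar\mu(\bar B_R)$ [AL2, LL] and the measure contraction property [AL1, LLZ]. The latter implies that $\mu(B_R)/R^{n+3}$ is nonincreasing, and [AL1] notes that the resulting doubling constant is not sharp. Heat kernel lower bounds with non-sharp constants are proved in [BBG].

### New results

**Theorem 1.** *Assume (C1). Then:*

1. *The function $R\mapsto\mu(B_R)/R^{n+2}$ is nonincreasing.*
2. *$\lambda_1(B_R)<\Lambda(n+2,R)$ for every $R>0$.*

**Theorem 2.** *Assume (C2). Then:*

1. *Brownian motions $\xi$ on $M$ from $o$ and $\bar\xi$ on $\mathbb H$ from $0$ can be defined on one probability space so that, almost surely,*
$$r(\xi_t)\le\bar r(\bar\xi_t)\quad\text{for all }t\ge0 .$$
2. *$\lambda_1(B_R)\le\lambda_1(\bar B_R)$ for every $R>0$.*
3. *$p^R_t(o,o)\ge\bar p^R_t(0,0)$ for all $t>0$ and $0<R\le\infty$.*

Theorem 1(1) and all parts of Theorem 2 are optimal, since equality holds on $\mathbb H$. Parts (2) and (3) of Theorem 2 are analogues of the theorems of Cheng [Ch] and Cheeger–Yau [CY]. Applying Theorem 1 to $\mathbb H$, we obtain under (C2)
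$$\lambda_1(B_R)\le\lambda_1(\bar B_R)<\Lambda(n+2,R)<\Lambda(n+3,R).$$
I do not know whether (C1) suffices for Theorem 2 when $n\ge4$. Nonzero curvature bounds are not treated here.

Both proofs use second variation in the Reeb direction as well as in horizontal directions. For Theorem 1 we construct a substitute for the dilation field of $\mathbb H$. For Theorem 2 we apply a two-point maximum principle, in the spirit of [AC], on a subset of $M\times\mathbb H$ defined by a mountain-pass condition, in the spirit of [AR]. Index forms like those of Section 2 appear in [BGKT, BGNT].

## 2. Second variation

The Tanaka–Webster connection $D$ preserves the metric, $\eta$ and $J$. Its torsion is $\langle JX,Y\rangle Z$, and $\mathrm{Rm}(Z,\cdot)=0$. We write $\exp$ and $\operatorname{Hess}$ for its exponential map and symmetrized Hessian. Then $\Delta$ is the horizontal trace of $\operatorname{Hess}$.

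A *geodesic of momentum $\omega$* is a unit-speed horizontal curve $\gamma:[0,\ell]\to M$ with $\gamma''=-\omega J\gamma'$. It need not be minimizing. We use the following standard facts.

- Length minimizers exist. Every nonconstant critical point of the energy, among horizontal curves with fixed endpoints, is a geodesic traversed at constant speed [ABB].
- The function $r$ is locally semiconcave in charts on $M\setminus\{o\}$ [CR].
- On $\mathbb H^*=\{w\neq0\}$, the function $\bar r$ is smooth and the minimizing geodesic from $0$ depends smoothly on its endpoint. Moreover $\bar r(w,0)=|w|$, and $\bar r(w,z)$ is even in $z$ and increases strictly to infinity with $|z|$ [ABB].

Let $\gamma_\sigma$ be a smooth family of horizontal curves with variation field $W$, and let $W_H$ be the horizontal part of $W$. The torsion formula gives $D_\sigma\gamma_\sigma'=W_H'$ and
$$\eta(W)'=\langle W,J\gamma_\sigma'\rangle.\tag{2.1}$$
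Hence, for any constant $\omega$,
$$\frac{d}{d\sigma}\int\tfrac12|\gamma_\sigma'|^2=\big[\langle W,\gamma_\sigma'\rangle+\omega\eta(W)\big]_0^\ell-\int\langle W,\gamma_\sigma''+\omega J\gamma_\sigma'\rangle.\tag{2.2}$$

Suppose that $\gamma_0=\gamma$ is a geodesic of momentum $\omega$ and that the endpoints move along $D$-geodesics. The first derivative of length is the boundary term in (2.2). Differentiating again, the second derivative of length is
$$I(W)=\int\Big(|W_H'|^2-\langle W',\gamma'\rangle^2+\omega\langle JW,W'\rangle\Big)-\mathcal K(W),$$
where $\mathcal K(W)=\int\langle\mathrm{Rm}(W,\gamma')\gamma',W\rangle$.

Take an orthonormal horizontal frame along $\gamma$ with $e_1=\gamma'$, $e_2=J\gamma'$ and $e_i'=-\frac\omega2Je_i$ for $i\ge3$. If $W_H=\sum f_ie_i$, then (2.1) reads $\eta(W)'=f_2$, and
$$I(W)=\int\Big(f_2'^2-\omega^2f_2^2+\sum_{i\ge3}\big(f_i'^2-\tfrac{\omega^2}4f_i^2\big)\Big)-\omega[f_1f_2]_0^\ell-\mathcal K(W).\tag{2.3}$$

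For $|\beta|<\pi$ put
$$m(\beta)=\frac{\beta^2}{1-\beta\cot\beta}\in(0,3].$$
Removable singularities are always filled in by continuity.

**Lemma 3.** *Let $0\le\beta<\pi$ and $\beta\le|\omega|\ell/2$. For small $X=\sum X_ie_i(\ell)$ and small $a_0,a_1\in\mathbb R$, there is a smooth family of horizontal curves from $\varphi_{a_0}\gamma(0)$ to $\exp_{\gamma(\ell)}(X+a_1Z)$ that deforms $\gamma$. With $a=a_1-a_0$, their lengths are, to second order,*
$$\ell+X_1+\omega a+\tfrac12I(W).$$
*Here $W$ is linear in $(X,a_0,a_1)$ and $I(W)\le P(X,a)-\mathcal K(W)$, where*
$$P(X,a)=\frac1\ell\Big[\beta\cot\beta\sum_{i\ge2}X_i^2+m(\beta)\Big(X_2-\frac{2a}\ell\Big)^2-\omega^2a^2\Big]-\omega X_1X_2 .$$
*Moreover:*

1. *Under (C1), $\mathcal K(W)\ge0$ if $X\in\operatorname{span}(e_1,e_2)$.*
2. *Let $W_i$ correspond to $X=e_i$ and $a=a^{(i)}$. Then $\sum_{i\ge3}\mathcal K(W_i)\ge0$ holds under (C1) if all $a^{(i)}=0$, and under (C2) for arbitrary $a^{(i)}$.*
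3. *For the minimizing geodesic from $0$ to a point of $\mathbb H^*$, we have $|\omega|\ell/2<\pi$. With $\beta=|\omega|\ell/2$, the Hessian of $\bar r$ in the direction $X+aZ$ equals $P(X,a)$.*

*Proof.* Put $\theta=2t/\ell-1$ and $f=\sin(\beta t/\ell)/\sin\beta$. Take $f_1=X_1t/\ell$, $f_i=X_if$ for $i\ge3$, and
$$f_2=\frac a\ell+\frac{X_2}2\,\frac{\sin\beta\theta}{\sin\beta}+\Big(\frac{X_2}2-\frac a\ell\Big)\frac{\beta\cos\beta\theta-\sin\beta}{\beta\cos\beta-\sin\beta}.$$
Then $f_2(0)=0$, $f_2(\ell)=X_2$ and $\int f_2=a$. Set $\eta(W)=a_0+\int_0^tf_2$.

If $|\omega|=2\beta/\ell$, integration by parts in (2.3) gives $I=P-\mathcal K$. For larger $|\omega|$, the inequality follows from $\int f_2^2\ge a^2/\ell$.

To realize $W$, choose a function $b$ vanishing at both ends with $\int b\neq0$, and consider the curve $\tilde\gamma=\exp_\gamma(W+\epsilon be_2)$. At the origin of the parameters, $\int_0^t\eta(\tilde\gamma')$ has zero derivative in $(X,a_0,a_1)$, because $W$ satisfies (2.1). For $t=\ell$ its $\epsilon$-derivative is $-\int b\ne0$. We may therefore solve $\int_0^\ell\eta(\tilde\gamma')=0$ for $\epsilon$, and the solution is of second order. The curves
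$$t\mapsto\varphi_{-\int_0^t\eta(\tilde\gamma')}\,\tilde\gamma(t)$$
are horizontal, with the required endpoints and variation field.

In (1), $\mathcal K(W)=\int Kf_2^2$. In (2), the $e_2$-component of $W_i$ is $a^{(i)}b_0$ for a fixed function $b_0$. The integrand of the sum is
$$f^2\,\mathrm{Ric}^\perp+2fb_0\sum_{i\ge3}a^{(i)}\langle N,e_i\rangle+b_0^2K\sum_{i\ge3}(a^{(i)})^2,$$
which is nonnegative in both cases.

For (3), a Heisenberg geodesic from $0$ returns to the axis and stops minimizing at time $2\pi/|\omega|$, so $|\omega|\ell<2\pi$. The family just constructed shows that the Hessian is at most $P$. The smooth family of minimizing geodesics shows that it equals $I(\tilde W)$, for a field $\tilde W$ satisfying (2.1) with the same boundary values as $W$. Our functions $f_i$ solve the Euler–Lagrange equations of (2.3) under the constraint $\int f_2=a$. Since $\beta<\pi$, Wirtinger's inequalities show that they minimize. Thus $I(\tilde W)\ge P$. ∎

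## 3. Proof of Theorem 1

On $[-\pi,\pi]$ define the smooth functions
$$G(\alpha)=1-\frac{\alpha^2}{\pi^2},\qquad F(\alpha)=\frac1\alpha-G(\alpha)\cot\alpha .$$

**Lemma 4.** *The matrix*
$$A(\alpha)=\begin{pmatrix}G&F'/4\\F'/4&1/(4\pi^2)\end{pmatrix}$$
*is positive semidefinite on $[-\pi,\pi]$.*

*Proof.* With $x=\alpha/\pi$, the partial fraction expansion of the cotangent gives
$$\pi F=3x+2\sum_{k\ge2}\frac{x(1-x^2)}{k^2-x^2}.$$
Thus $\pi^2F'(\alpha)=T(x^2)$, where
$$T(u)=3+2\sum_{k\ge2}\Big(1-\frac{(k^2-1)(k^2+u)}{(k^2-u)^2}\Big).$$
We have $\sum_{k\ge2}(k^2-1)^{-1}=\frac34$ and $\sum_{k\ge2}(k^2-1)^{-2}<\frac16$. Hence $T(1)=0$ and, on $[0,1]$,
$$0<-T'(u)=2\sum_{k\ge2}\frac{(k^2-1)(3k^2+u)}{(k^2-u)^3}\le\sum_{k\ge2}\Big(\frac6{k^2-1}+\frac8{(k^2-1)^2}\Big)<6 .$$
Therefore $0\le\pi^2F'\le6G\le2\pi\sqrt G$, which gives $\det A\ge0$. ∎

For a function $\psi$ with $|Z\psi|\le2\pi$, put $\alpha=Z\psi/2$ and
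$$V[\psi]=G(\alpha)\nabla\psi+F(\alpha)J\nabla\psi+\frac{\alpha}{2\pi^2}|\nabla\psi|^2Z .$$
For smooth $\psi$, the torsion formula gives $\operatorname{div}(J\nabla\psi)=n\alpha$. In the divergence of $V[\psi]$, the two terms containing $\langle\nabla\alpha,\nabla\psi\rangle$ cancel, since $G'=-2\alpha/\pi^2$. What remains is
$$\operatorname{div}V[\psi]=G\Delta\psi+\frac{F'}2\operatorname{Hess}\psi(J\nabla\psi,Z)+\frac{|\nabla\psi|^2}{4\pi^2}\operatorname{Hess}\psi(Z,Z)+n\alpha F.\tag{3.1}$$
By Lemma 4, the second-order part is the contraction of $\operatorname{Hess}\psi$ with a positive semidefinite tensor.

**Proposition 5.** *Assume (C1), and let $\psi=r^2/2$. Then $V=V[\psi]$ is defined almost everywhere and satisfies $Vr=r$. Moreover $\operatorname{div}V\le n+2$ in distributions on $M\setminus\{o\}$.*

*Proof.* By Alexandrov's theorem, $r$ has a second-order Taylor expansion at almost every $x\ne o$. Fix such a point and a minimizing geodesic from $o$ to $x$, of momentum $\omega$.

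The lengths in Lemma 3, with $a_0=0$, bound $r$ from above near $x$, with equality at $x$. Hence $\nabla r=e_1$, $Zr=\omega$ and $\alpha=\omega r/2$, and the Hessian of $r$ is bounded above by $I$.

If $|\alpha|\ge\pi$, take $X=e_2$ and $a=r/2$, and let $\beta\uparrow\pi$. The upper bound tends to $-\infty$, which is impossible. So $|\alpha|<\pi$, and
$$V\psi=Gr^2+\frac{\alpha^2}{\pi^2}r^2=r^2 .$$
This says that $Vr=r$.

Now take $\beta=|\alpha|$, and write $\kappa=\alpha\cot\alpha$ and $m=m(\alpha)$. Since $\operatorname{Hess}\psi=r\operatorname{Hess}r+dr^2$, Lemma 3 gives
$$\operatorname{Hess}\psi(e_1,e_1)\le1,\qquad\sum_{i\ge3}\operatorname{Hess}\psi(e_i,e_i)\le(n-2)\kappa .$$
On the plane with basis $(e_2,rZ)$ it gives
$$\operatorname{Hess}\psi\le\begin{pmatrix}\kappa+m&-2m\\-2m&4m\end{pmatrix}.$$
By Lemma 4, the right side of (3.1) is therefore at most
$$G\big(1+(n-1)\kappa\big)+m\big(G-F'+\pi^{-2}\big)+n\alpha F.\tag{3.2}$$
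Direct calculation gives
$$\alpha F=1-G\kappa,\qquad\alpha^2\big(G-F'+\pi^{-2}\big)=2(1-\kappa)-G(1-\kappa)^2 .$$
Since $m=\alpha^2/(1-\kappa)$, the expression (3.2) equals $n+2$.

To pass to distributions, mollify $\psi$ in a chart in which $Z$ is a coordinate field. The mollifications $\psi_\epsilon$ satisfy $|Z\psi_\epsilon|\le2\pi$. By semiconcavity, their first derivatives are bounded and their Hessians are bounded above, locally uniformly in $\epsilon$. By (3.1) and Lemma 4, $\operatorname{div}V[\psi_\epsilon]$ is then locally uniformly bounded above.

The 2-jets of $\psi_\epsilon$ converge at every point where $\psi$ has a second-order expansion, and $V[\psi_\epsilon]\to V$ in $L^1_{\rm loc}$. Test against a nonnegative function and apply the reverse Fatou lemma. ∎

Put $Q=n+2$. Testing Proposition 5 against $\chi(r)$ gives
$$\int_M\big(r\chi'(r)+Q\chi(r)\big)\,d\mu\ge0\tag{3.3}$$
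for every nonnegative, continuous, piecewise $C^1$ function $\chi$ with compact support in $(0,\infty)$. The support may also contain $0$, because cutting $\chi$ off at scale $\epsilon$ changes the integral by $O(\mu(B_{2\epsilon}))$.

*Proof of Theorem 1(1).* For smooth $\chi\geq 0$ with compact support in $[0,\infty)$, inequality (3.3) applied to $\chi(\cdot/R)$ says that
$$\frac d{dR}\Big(R^{-Q}\int\chi(r/R)\,d\mu\Big)\le0 .$$
Let $\chi$ increase to the indicator function of $[0,1)$. ∎

*Proof of Theorem 1(2).* Let $\phi$ be the positive radial first eigenfunction of the ball of radius $R$ in $\mathbb R^Q$. It is decreasing, and
$$\phi''+\frac{Q-1}r\phi'=-\Lambda\phi,\qquad\Lambda=\Lambda(Q,R).$$
Take $\chi=-\phi\phi'/r$ on $[0,R]$, extended by zero. On $(0,R)$ we have $r\chi'+Q\chi=\Lambda\phi^2-\phi'^2$. So (3.3) becomes
$$\int_{B_R}|\nabla(\phi\circ r)|^2\,d\mu\le\Lambda\int_{B_R}(\phi\circ r)^2\,d\mu ,$$
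and $\lambda_1(B_R)\le\Lambda$.

If equality held, $\phi\circ r$ would be an eigenfunction, hence smooth near $o$ by hypoellipticity. Since $\phi$ is a smooth function of $r^2$ with nonzero derivative at $0$, the function $r^2$ would be smooth near $o$. This contradicts the ball-box estimate $r(\varphi_so)^2\asymp|s|$. ∎

## 4. An invariant relation between $M$ and $\mathbb H$

From now on assume (C2). Fix $c\in(0,1)$. This parameter makes certain inequalities strict, and will later tend to $1$.

### 4.1 Definition

For $y=(w,z)\in\mathbb H^*$ put
$$\rho=\rho(y)=|w|,\qquad L_y(s)=\bar r(w,z-s),\qquad\hat L_y(s)=\bar r(w,|z|-|s|).$$
The function $L_y$ is smooth and strictly decreasing on $(-\infty,z]$. It attains its minimum $\rho$ at $s=z$.

Let $\mathcal X=\mathbb R\times L^2([0,1],H_o)$. For $h\in L^2$, let $\gamma_h$ be the horizontal curve from $o$ whose velocity is the parallel transport of $h(t)$. Define
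$$E:\mathcal X\to M,\qquad E(s,h)=\varphi_{cs}(\gamma_h(1)),\qquad\Omega_x=E^{-1}(x).$$
A point $g=(s,h)\in\Omega_x$ represents the horizontal curve $\varphi_{cs}\circ\gamma_h$ from $\varphi_{cs}o$ to $x$. Its length is at most $\|h\|$, with equality at constant speed.

The map $h\mapsto\gamma_h(1)$ is the projection of the endpoint map of a control system on the frame bundle that is linear in the control. We use two standard properties of such maps [ABB, BL].

- The map $E$ is smooth. If $g_k\rightharpoonup g$ weakly, then $E(g_k)\to E(g)$ and, in a chart, $dE_{g_k}\to dE_g$ in operator norm.
- The map $E(0,\cdot)$ is open. Since $H$ is contact, it is a submersion at every $h\ne0$.

At $h=0$ the $h$-derivative of $E$ has image $H$, and the $s$-derivative is $cZ$. So $E$ is a submersion everywhere, and $\Omega_x$ is a Hilbert manifold. If $g$ represents a geodesic of momentum $\omega$, then (2.2) gives
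$$d\|h\|=-c\omega\,ds\quad\text{on }T_g\Omega_x.\tag{4.1}$$

Define the open subset
$$U(x,y)=\{(s,h)\in\Omega_x:\ \|h\|<\hat L_y(s)\}.$$
Let $U_0(x,y)$ be the union of its components that meet $\{s=0\}$. Let $U_1(x,y)$ be the union of those that meet $\{\|h\|<\rho\}$. Set
$$\mathcal R_c=\{(x,y)\in M\times\mathbb H^*:\ U_0(x,y)\cap U_1(x,y)\ne\emptyset\}.$$

Thus $(x,y)\in\mathcal R_c$ when a short curve from the Reeb orbit of $o$ to $x$ can be deformed into a curve from $o$ to $x$, while staying shorter than the corresponding Heisenberg geodesics. Directly from the definition,
$$r(x)<\bar r(y)\ \text{ on }\mathcal R_c,\qquad\{o\}\times\mathbb H^*\subset\mathcal R_c.\tag{4.2}$$

A *test system* at $(x,y)$ is a family of curves
$$x_i(\sigma)=\exp_x(\sigma e_i),\qquad y_i(\sigma)=y\cdot\big(\sigma\bar e_i+\tfrac12q_i\sigma^2\bar e_1,\,0\big),\qquad 1\le i\le n.$$
Here $(e_i)$ and $(\bar e_i)$ are real orthonormal bases of $H_x$ and $\mathbb C^{n/2}$, and the numbers $q_i$ satisfy $\sum q_i=4(1-c)/\rho$.

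**Proposition 6.** *At every point of the closure of $\mathcal R_c$ in $M\times\mathbb H^*$ there is a test system such that $(x_i(\sigma),y_i(\sigma))\in\mathcal R_c$ for all $i$ and all small $\sigma\neq0$.*

The rest of this section proves the proposition.

### 4.2 Local deformations

**Lemma 7.** *Let $g=(s_0,h_0)\in\Omega_x$ represent a geodesic of length $\ell$ and momentum $\omega$. Let $y\in\mathbb H^*$ and $\bar\omega=-L_y'(s_0)$.*

*(a) Suppose $\ell=L_y(s_0)$ and $c\omega=\bar\omega$. Then there are a test system and smooth families*
$$g_i(\sigma,\tau)=(s_0+\tau,h_i(\sigma,\tau))\in\Omega_{x_i(\sigma)},\qquad g_i(0,0)=g,$$
*such that each function*
$$\|h_i(\sigma,\tau)\|-L_{y_i(\sigma)}(s_0+\tau)\tag{4.3}$$
*has a nondegenerate local maximum, equal to $0$, at $(0,0)$.*

*(b) Suppose $\ell=L_y(s_0)$ and $|\omega|\ge|\bar\omega|$. Then there are a test system and families of the same form for which (4.3) is negative when $\tau=0$ and $\sigma\neq0$ is small.*

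*(c) Suppose $\ell=\rho$ and $\omega=0$. Then there are a test system and smooth curves $g_i(\sigma)\in\Omega_{x_i(\sigma)}$ through $g$ along which $\|h\|<\rho(y_i(\sigma))$ for small $\sigma\ne0$.*

*Proof.* In (a) and (b), the minimizing geodesic from $(0,s_0)$ to $y$ has length $\ell$ and momentum $\bar\omega$. Let $(e_i)$ and $(\bar e_i)$ be the frames of Section 2 at the ends of the two geodesics.

Apply Lemma 3 in $M$ with
$$\beta=|\bar\omega|\ell/2,\qquad X=\sigma e_i,\qquad a_0=c\tau,\qquad a_1=0,$$
and reparametrize at constant speed. This defines $g_i$, with variation fields $W_i$.

Let $\bar P$ be the Heisenberg Hessian from Lemma 3(3). To second order, (4.3) equals
$$(\bar\omega-c\omega)\tau+\tfrac12\big(Q_i(\sigma,\tau)-q_i\sigma^2\big),\qquad Q_i=I(W_i)-\bar P(\sigma\bar e_i,-\tau).$$

In case (a), the linear term vanishes, and the terms $\omega^2a^2$ in $P$ and $\bar P$ cancel. With $m=m(\beta)$,
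$$\begin{aligned}
Q_i(\sigma,\tau)&\le\frac m\ell\Big[\Big(\delta_{i2}\sigma+\frac{2c\tau}\ell\Big)^2-\Big(\delta_{i2}\sigma+\frac{2\tau}\ell\Big)^2\Big]-\mathcal K(W_i)\\
&\le\frac{m(1-c)}\ell\Big(\delta_{i2}\sigma^2-\frac{4c\tau^2}{\ell^2}\Big)-\mathcal K(W_i).
\end{aligned}$$
By Lemma 3(1), $Q_i(0,1)<0$. So $q_i^0=\max_\tau Q_i(1,\tau)$ is attained at some $\tau_i$. Apply Lemma 3(1) and (2) with these values $\tau_i$; this is the only use of (C2). We get
$$\sum_iq_i^0\le\frac{3(1-c)}\ell<\frac{4(1-c)}\rho .$$
Choose $q_i>q_i^0$ with sum $4(1-c)/\rho$. Then each form $Q_i-q_i\sigma^2$ is negative definite.

In case (b), $Q_i(1,0)\le-\mathcal K(W_i)$, so $\sum_iQ_i(1,0)\le0$. Choose $q_i>Q_i(1,0)$ with the required sum.

In case (c), take $\bar e_1=w/\rho$. Use Lemma 3 with $\beta=0$, $X=\sigma e_i$, $a_1=0$ and $a=X_2\ell/2$. Then $P=(1-\delta_{i1})\sigma^2/\rho$, while
$$\rho(y_i(\sigma))=\rho+\delta_{i1}\sigma+\tfrac12\Big(\frac{1-\delta_{i1}}\rho+q_i\Big)\sigma^2+o(\sigma^2).$$
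The curvature terms have nonnegative sum, so the $q_i$ can be chosen as in (b). ∎

### 4.3 The components of $U$

Closures in $\mathcal X$ are taken in the norm topology.

**Lemma 8.** *(a) For $j=0,1$, the set $\{(g,y):g\in U_j(E(g),y)\}$ is open in $\mathcal X\times\mathbb H^*$. In particular, $\mathcal R_c$ is open.*

*(b) If $O$ is a union of components of $U(x,y)$, then $\overline O$ is weakly sequentially closed.*

*Proof.* (a) Take a path in $U(x,y)$ from $g$ to $\{s=0\}$ or to $\{\|h\|<\rho\}$. Lift a short coordinate segment from $x$ to $x'$ orthogonally to the fibres of the submersion $E$. This moves our compact path to a uniformly close path in $\Omega_{x'}$.

Its initial point can be joined by a short path in $\Omega_{x'}$ to any point of that fibre near $g$. When $j=0$, its final point can likewise be joined to $\{s=0\}$, because $E(0,\cdot)$ is open. All the strict inequalities persist for $(x',y')$ near $(x,y)$.

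(b) It suffices to consider $g_k=(s_k,h_k)\in O$ converging weakly to $g=(s,h)$, with $\|h_k-h\|^2\to\delta>0$. Then $g\in\Omega_x$. We show that $g\in O$.

Choose a finite-dimensional subspace $Y\subset\mathcal X$ on which $dE_g$ is an isomorphism. By the weak continuity of $E$ and $dE$, for large $k$ the implicit function theorem gives corrections $\nu_k(t)\in Y$ such that
$$(s_k(t),h_k(t)):=(1-t)g_k+tg+\nu_k(t)\in\Omega_x,\qquad0\le t\le1.$$
They vanish at $t=0$ and $t=1$, and tend to zero uniformly. Since $dE_g$ has finite rank, $dE(g-g_k)\to0$ uniformly along these paths. Hence $\nu_k'\to0$ uniformly as well. It follows that, uniformly in $t$,
$$\frac d{dt}\|h_k(t)\|^2=-2(1-t)\delta+o(1),\qquad s_k'(t)=o(1).$$
Thus $\|h_k(t)\|^2-\hat L_y(s_k(t))^2$ is at most its negative initial value minus $t(\delta-o(1))$. For large $k$ the whole path lies in $U(x,y)$, so $g\in O$. ∎

Two symmetries preserve the hypotheses and the relation $\mathcal R_c$. The isometric automorphism $(w,z)\mapsto(\overline w,-z)$ lets us assume $z\ge0$. Replacing $(\eta,J)$ by $(-\eta,-J)$ on $M$ changes $s$ to $-s$; we call this *reflection*. When $z\ge0$ and $s\geq 0$, we have $\hat L_y(s)=L_y(s)$.

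**Lemma 9.** *Every point of $U(x,y)$ with $|s|\le|z|$ belongs to $U_0(x,y)\cup U_1(x,y)$.*

*Proof.* Assume $z\ge0$, and suppose a component $O$ violates the statement. It misses $\{s=0\}$. It also misses $\{|s|=z\}$, where $\hat L_y=\rho$. After reflection we therefore have
$$0<s<z,\qquad\rho\le\|h\|<L_y(s)\qquad\text{on }O.$$
Let $\zeta:[\rho,\infty)\to(-\infty,z]$ be the decreasing inverse of $L_y$. The function $\theta=\zeta(\|h\|)-s$ is positive and bounded on $O$.

A maximizing sequence for $\theta$ is bounded, so a subsequence has a weak limit $g$. By Lemma 8(b), $g\in\overline O$, so $\theta(g)$ is defined. Weak lower semicontinuity of the norm gives $\theta(g)\ge\sup_O\theta>0$. Hence $g\in U(x,y)$, and therefore $g\in O$.

With $\theta_0=\theta(g)$, we now have
$$\|h\|\ge L_y\big(\min(s+\theta_0,z)\big)\quad\text{on }O,\tag{4.4}$$
with equality at $g$. The right side is $C^1$ in $s$, since $L_y'(z)=0$. So $g$ represents a geodesic. By (4.1), it satisfies the hypotheses of Lemma 7(a) for the point $(w,z-\theta_0)$. For small $\tau<0$, the point $g_1(0,\tau)$ lies in $O$ and violates (4.4). ∎

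### 4.4 Proof of Proposition 6

Since $\mathcal R_c$ is open, we may assume $(x,y)\in\overline{\mathcal R_c}\setminus\mathcal R_c$. We may also assume $z\ge0$. Write $U,U_0,U_1$ for the sets at $(x,y)$. Then $U_0\cap U_1=\emptyset$. Put
$$C=\{(s,h)\in\Omega_x:\ |s|\le z,\ \|h\|\le\hat L_y(s)\},$$
$$C_0=C\cap\big(\overline{U_0}\cup\{s=0\}\big),\qquad C_1=C\cap\big(\overline{U_1}\cup\{\|h\|\le\rho\}\big).$$

**Step 1: $C_0$ and $C_1$ intersect.** Closed balls of $\mathcal X$ are compact and metrizable in the weak topology. By Lemma 8(b), $C_0$ and $C_1$ are weakly compact.

They cover $C$. This is clear at points with $s=0$ or $|s|=z$. By reflection it remains to consider points with $0<s<z$. Put
$$\Phi=\|h\|-L_y(s)\quad\text{on }\Omega_x.$$
Such a point either lies in $U$ or is a zero of $\Phi$. A regular zero lies in $\overline U$. So does a critical zero, by (4.1) and Lemma 7(a). Lemma 9 then places the point in $\overline{U_0}\cup\overline{U_1}$.

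Take $(x_k,y_k)\in\mathcal R_c$ converging to $(x,y)$. Choose paths in $U(x_k,y_k)$ from $\{s=0\}$ to $\{\|h\|<\rho(y_k)\}$. Stop each path when it first reaches $|s|=|z_k|$, if it does, since it is then already in the target set.

These paths are uniformly bounded. A subsequence converges, in the Hausdorff sense for the weak topology, to a weakly connected compact set. That set lies in $C$ and meets both $C_0$ and $C_1$. Hence there is a point
$$g=(s_0,h_0)\in C_0\cap C_1.$$

**Step 2: the case $g\in U$.** Then $g\in U_0$, so $g\notin\overline{U_1}$, and thus $\|h_0\|\le\rho$. But $\|h\|\ge\rho$ on the open set $U_0$. So $g$ is a local minimum of $\|h\|$. By (4.1), it represents a geodesic of length $\rho$ and momentum $0$.

For small $\sigma\ne0$, the points $g_i(\sigma)$ of Lemma 7(c) lie in $U_1(x_i(\sigma),y_i(\sigma))$. By Lemma 8(a), they also lie in $U_0(x_i(\sigma),y_i(\sigma))$. This settles the case.

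In the remaining cases, reflect so that $s_0\ge0$. Then $\Phi(g)=0$, and
$$s_0>0\ \Rightarrow\ g\in\overline{U_0},\qquad s_0<z\ \Rightarrow\ g\in\overline{U_1}.\tag{4.5}$$
If $s_0=0<z$, we choose the reflection so that $g$ is a limit of points of $U_1\cap\{s>0\}$. This is possible because $U_1$ misses $\{s=0\}$.

Below, $(x',y')$ stands for $(x_i(\sigma),y_i(\sigma))$ with $\sigma\ne0$ small, and $z'$ is the height of $y'$.

**Step 3: the case $d\Phi_g=0$.** Lemma 7(a) applies. Fix $i$. Choose a chart $(\tau,\upsilon)$ of $\Omega_x$ at $g$, with $\tau=s-s_0$, in which $g_i(0,\cdot)$ is the axis $\upsilon=0$.

On a small cylinder $\{|\tau|\le\delta,\ \|\upsilon\|<\delta'\}$, the function $\Phi$ is strictly concave in $\tau$. If $s_0>0$, take $\delta<s_0$. After decreasing $\delta'$, we have $\Phi<0$ on both faces $\tau=\pm\delta$.

Starting from any point, a concave function of one variable is nonincreasing in at least one direction. Hence every point of $\{\Phi<0\}$ in the cylinder is joined, within that set, to one of the two points $g_\pm=g_i(0,\pm\delta)$. By (4.5) we conclude:

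- If $s_0>0$, one of $g_\pm$ lies in $U_0$.
- If $0<s_0<z$, one of $g_\pm$ lies in $U_1$.
- If $s_0=0<z$, then $g_+\in U_1$. Indeed, a path in $\{\Phi<0\}$ starting in $U_1\cap\{s>0\}$ cannot reach $s=0$.

By Lemma 8(a), these memberships persist for $g_i(\sigma,\pm\delta)$ at $(x',y')$. With $\delta$ chosen small enough, Lemma 7(a) shows that the whole path
$$\Gamma(\tau)=g_i(\sigma,\tau),\qquad|\tau|\le\delta,$$
satisfies $\|h\|<L_{y'}(s)$. If $z>0$, then $z'>0$, so the part of $\Gamma$ with $s\ge0$ lies in $U(x',y')$. There are four possibilities.

- If $0<s_0<z$, the path joins $U_0(x',y')$ to $U_1(x',y')$.
- If $s_0=0<z$, its part with $\tau\ge0$ joins $\{s=0\}$ to $U_1(x',y')$.
- If $s_0=z>0$, one end lies in $U_0(x',y')$. The path also passes through $s=z'$, where $\|h\|<\rho(y')$.
- If $s_0=z=0$, consider the part between $s=0$ and $s=z'$. There $L_{y'}=\hat L_{y'}$, so this part lies in $U(x',y')$. It joins $\{s=0\}$ to $\{\|h\|<\rho(y')\}$.

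In each case $(x',y')\in\mathcal R_c$.

**Step 4: the case $d\Phi_g\ne0$.** In a suitable small neighbourhood of $g$, the set $O=\{\Phi<0\}$ is connected.

Suppose $s_0>0$. Then $O\subset U_0$ by (4.5). If $s_0<z$, then $O$ also meets $U_1$. If $s_0=z$, then $\|h_0\|=\rho$ and $d\Phi=d\|h\|$ at $g$, so $O$ meets $\{\|h\|<\rho\}$. Both conclusions contradict $U_0\cap U_1=\emptyset$. Hence $s_0=0$.

The set $O$ misses $\{s=0\}$. For $z>0$, this holds because $O$ is connected and meets $U_1\cap\{s>0\}$; it follows that $O\subset U_1\cap\{s>0\}$. For $z=0$, a point of $O$ with $s=0$ would lie in $U_0\cap U_1$; in this case we reflect so that $O\subset\{s>0\}$.

Thus $g$ locally minimizes $\|h\|$ on $\Omega_x\cap\{s=0\}$, and so represents a geodesic. By (4.1),
$$d\Phi_g=(\bar\omega-c\omega)\,ds,\qquad\bar\omega=-L_y'(0)\ge0 .$$
Since $O\subset\{s>0\}$, we have $c\omega>\bar\omega$. So Lemma 7(b) applies.

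Fix a small $\delta>0$, and consider the path $g_i(\sigma,\tau)$ for $0\le\tau\le\delta$. Along it, the function $\|h\|-\hat L_{y'}(s)$ is initially negative, and its $\tau$-derivative is close to $\bar\omega-c\omega<0$. The path therefore lies in $U_0(x',y')$.

Finally, $g_i(0,\delta)\in U_1$. For $z>0$ this holds because the point lies in $O$. For $z=0$ it holds because $\omega>0$, so that $\|h_i(0,\delta)\|<\rho$. By Lemma 8(a), $g_i(\sigma,\delta)\in U_1(x',y')$. Hence $(x',y')\in\mathcal R_c$. ∎

## 5. Proof of Theorem 2

Let $\mathcal D$ be the set of limits in $M\times\mathbb H^*$ of sequences $(x_k,y_k)\in\mathcal R_{c_k}$ with $c_k\to1$. It is closed in $M\times\mathbb H^*$. By (4.2), it contains $\{o\}\times\mathbb H^*$, and $r(x)\le\bar r(y)$ on $\mathcal D$.

**Lemma 10.** *Let $u$ and $v$ be smooth. If the restriction of $u(y)-v(x)$ to $\mathcal D$ has a local maximum at $(x,y)$, then $\bar\Delta u(y)\le\Delta v(x)$.*

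*Proof.* After changing $u$ and $v$ by terms of fourth order, we may assume that the maximum is strict. Take $c_k\to1$ as in the definition of $(x,y)\in\mathcal D$. Maximize $u-v$ over the intersection of $\overline{\mathcal R_{c_k}}$ with a small compact neighbourhood of $(x,y)$. By strictness, the maximizers $(x_k,y_k)$ converge to $(x,y)$.

For large $k$, the second derivative of $u-v$ is nonpositive along each curve of the test system given by Proposition 6. Summing over $i$ gives
$$\bar\Delta u(y_k)-\Delta v(x_k)\le\frac{4(1-c_k)}{\rho(y_k)}\,|\bar\nabla u(y_k)|.$$
Let $k\to\infty$. ∎

Since the horizontal Ricci curvature is nonnegative, Brownian motion on $M$ does not explode [BGKNT, Theorem 4.3]. Let $P_t$ and $\bar P_t$ be the heat semigroups.

**Lemma 11.** *Let $v_0\ge0$ be bounded and continuous on $M$, and let $u_0\in C_c(\mathbb H)$. If $u_0(y)\le v_0(x)$ on $\mathcal D$, then $\bar P_tu_0(y)\le P_tv_0(x)$ on $\mathcal D$ for all $t\geq 0$.*

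*Proof.* The functions $u=\bar P_tu_0$ and $v=P_tv_0$ are continuous up to $t=0$, and smooth for $t>0$ by Hörmander's theorem. Also $v\geq0$, and $u$ vanishes at infinity uniformly on bounded time intervals.

The function $b=\log\frac{\rho^2}{1+\rho^2}$ on $\mathbb H^*$ is negative, tends to $-\infty$ at the axis, and satisfies $\bar\Delta b\ge-2n$. For $\epsilon>0$, suppose that
$$u(t,y)-v(t,x)+\epsilon b(y)-(2n+1)\epsilon t$$
is positive somewhere on $[0,T]\times\mathcal D$.

Along a maximizing sequence, $y$ stays in a compact subset of $\mathbb H^*$. Since $r(x)\le\bar r(y)$, the point $x$ stays in a compact subset of $M$. So the maximum is attained, necessarily at a time $t>0$.

At that point the time derivative gives $\bar\Delta u-\Delta v\ge(2n+1)\epsilon$. Lemma 10 gives $\bar\Delta u-\Delta v\le2n\epsilon$, a contradiction. Let $\epsilon\to0$. ∎

*Proof of Theorem 2(1).* Let $\Psi:[0,\infty)^k\to[0,\infty)$ be continuous, compactly supported and nonincreasing in each variable. We claim that, for $0\le t_1<\dots<t_k$ and $(x,y)\in\mathcal D$,
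$$\mathbb E_x\Psi\big(r(\xi_{t_1}),\dots,r(\xi_{t_k})\big)\ge\mathbb E_y\Psi\big(\bar r(\bar\xi_{t_1}),\dots,\bar r(\bar\xi_{t_k})\big).\tag{5.1}$$
We use induction on $k$, the case $k=0$ being trivial. Put
$$v_0(x)=\mathbb E_x\Psi\big(r(x),r(\xi_{t_2-t_1}),\dots,r(\xi_{t_k-t_1})\big),$$
and define $u_0$ in the same way on $\mathbb H$. Both functions are bounded and continuous, and $u_0$ has compact support.

For $(x,y)\in\mathcal D$, replacing the first argument $r(x)$ by $\bar r(y)$ can only decrease $v_0(x)$. The induction hypothesis, applied to $\Psi(\bar r(y),\cdot)$, then gives $v_0(x)\ge u_0(y)$. Lemma 11 at time $t_1$ and the Markov property prove (5.1).

Now take $x=o$ and let $y\to0$. By adding constants and using nonincreasing cutoffs, (5.1) extends to all bounded continuous nonincreasing $\Psi$.

By Strassen's theorem [St], two laws on $[0,\infty)^k$ ordered in this way have a coupling that is ordered coordinatewise. Gluing with the conditional laws of the paths, we obtain, for every finite set of times, a coupling of $\xi$ and $\bar\xi$ with $r(\xi_t)\le\bar r(\bar\xi_t)$ at those times.

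Let these finite sets increase to the nonnegative rationals. The couplings have fixed marginals, so they are tight. Any weak limit point satisfies the inequality at all rational times, and hence at all times by continuity. ∎

*Proof of Theorem 2(2).* Let $T_R$ and $\bar T_R$ be the exit times from $B_R$ and $\bar B_R$. Under the coupling, $T_R\ge\bar T_R$.

The ball $B_R$ is connected and relatively compact, so its first Dirichlet eigenfunction is bounded and positive. The spectral expansion of the Dirichlet heat kernel gives
$$\lambda_1(B_R)=-\lim_{t\to\infty}\frac1t\log\mathbb P_o(T_R>t).$$
The same formula holds on $\mathbb H$. Therefore $\lambda_1(B_R)\le\lambda_1(\bar B_R)$. ∎

*Proof of Theorem 2(3).* For $\epsilon<R$, the coupling gives
$$\int_{B_\epsilon}p_t^R(o,\cdot)\,d\mu=\mathbb P_o\big(r(\xi_t)<\epsilon,\ T_R>t\big)\ge\int_{\bar B_\epsilon}\bar p_t^R(0,\cdot)\,d\bar\mu .$$
Divide by $\mu(B_\epsilon)$, use the Bishop inequality $\mu(B_\epsilon)\le\bar\mu(\bar B_\epsilon)$ of [LL, Theorem 1.1], and let $\epsilon\to0$. ∎

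## References

- **[ABB]** A. Agrachev, D. Barilari, U. Boscain, *A Comprehensive Introduction to Sub-Riemannian Geometry*, Cambridge University Press, 2020.
- **[AC]** B. Andrews, J. Clutterbuck, Proof of the fundamental gap conjecture, *J. Amer. Math. Soc.* 24 (2011).
- **[AL1]** A. Agrachev, P. W. Y. Lee, Generalized Ricci curvature bounds for three dimensional contact subriemannian manifolds, arXiv:0903.2550.
- **[AL2]** A. Agrachev, P. W. Y. Lee, Bishop and Laplacian comparison theorems on three dimensional contact subriemannian manifolds with symmetry, arXiv:1105.2206.
- **[AR]** A. Ambrosetti, P. Rabinowitz, Dual variational methods in critical point theory and applications, *J. Funct. Anal.* 14 (1973).
- **[BBG]** F. Baudoin, M. Bonnefont, N. Garofalo, A sub-Riemannian curvature-dimension inequality, volume doubling property and the Poincaré inequality, *Math. Ann.* 358 (2014).
- **[BDW]** F. Baudoin, N. Demni, J. Wang, *Stochastic Areas, Horizontal Brownian Motions, and Hypoelliptic Heat Kernels*, arXiv:2212.07483.
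- **[BGKNT]** F. Baudoin, E. Grong, K. Kuwada, R. Neel, A. Thalmaier, Radial processes for sub-Riemannian Brownian motions and applications, arXiv:2002.02556.
- **[BGKT]** F. Baudoin, E. Grong, K. Kuwada, A. Thalmaier, Sub-Laplacian comparison theorems on totally geodesic Riemannian foliations, arXiv:1706.08489.
- **[BGNT]** F. Baudoin, E. Grong, R. Neel, A. Thalmaier, Variations of the sub-Riemannian distance on Sasakian manifolds with applications to coupling, arXiv:2212.07715.
- **[BL]** F. Boarotto, A. Lerario, Homotopy properties of horizontal path spaces and a theorem of Serre in subriemannian geometry, *Comm. Anal. Geom.* 25 (2017).
- **[Ch]** S.-Y. Cheng, Eigenvalue comparison theorems and its geometric applications, *Math. Z.* 143 (1975).
- **[CR]** P. Cannarsa, L. Rifford, Semiconcavity results for optimal control problems admitting no singular minimizing controls, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 25 (2008).
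- **[CY]** J. Cheeger, S.-T. Yau, A lower bound for the heat kernel, *Comm. Pure Appl. Math.* 34 (1981).
- **[DDMT]** G. B. De Luca, N. De Ponti, A. Mondino, A. Tomasiello, Cheng's eigenvalue comparison on metric measure spaces and applications, arXiv:2507.23671.
- **[LL]** P. W. Y. Lee, C. Li, Bishop and Laplacian comparison theorems on Sasakian manifolds, arXiv:1310.5322.
- **[LLZ]** P. W. Y. Lee, C. Li, I. Zelenko, Ricci curvature type lower bounds for sub-Riemannian structures on Sasakian manifolds, arXiv:1304.2658.
- **[St]** V. Strassen, The existence of probability measures with given marginals, *Ann. Math. Statist.* 36 (1965).
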